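\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\numberwithin{equation}{section}
\begin{document}
\begin{center}\large
{\bf Navier-Stokes blow-up forces the negative part of the pressure\\ out of critical Serrin classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $u$ be a solution of the three-dimensional Navier-Stokes equations which blows up at a finite time $T$, and let $\varpi_-$ be the negative part of its pressure. We prove that $\int^T\|\varpi_-(t)\|_{L^p}^q\dd t=\infty$ whenever $\frac2q+\frac3p=2$ and $\frac32<p<\frac{33}{10}$. For the remaining exponents $\frac{33}{10}\le p\le\infty$ we prove the same statement with an extra logarithmic factor. In particular, every subcritical Serrin condition on $\varpi_-$ implies regularity. The corresponding criterion for the full pressure is due to Berselli and Galdi (2002). The one-sided criterion of Seregin and \v{S}ver\'ak (2002) requires a bound which is uniform in time, and that of Ne\v{c}as and Neustupa (2002) requires an additional condition on the velocity.
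\end{abstract}

\section{Introduction}
We consider the unforced Navier-Stokes equations on $\R^3$ with unit viscosity,
\begin{equation}\label{ns}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla\varpi=0,\qquad\nabla\cdot u=0,
\end{equation}
where the pressure is normalised by
\begin{equation}\label{pressure}
\varpi=(-\Delta)^{-1}\nabla^2:(u\otimes u).
\end{equation}
We write $\varpi_\pm=\max(\pm\varpi,0)$, and work in the class of solutions used in \cite{DK}.

\begin{definition}
A {\em regular solution} on $(0,T)$ is a smooth solution $u$ of \eqref{ns}--\eqref{pressure} such that $u$ and all of its derivatives lie in $C((0,T);L^2(\R^3))$. It {\em blows up} at $T<\infty$ if it is not the restriction of a regular solution on a longer interval.
\end{definition}

The equations are invariant under $(u,\varpi)\mapsto(\lambda u,\lambda^2\varpi)(\lambda^2t,\lambda x)$. This scaling preserves $\int\|\varpi\|_{L^p}^q\dd t$ when
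\begin{equation}\label{critical}
\frac2q+\frac3p=2,\qquad p\in(\tfrac32,\infty],\quad q\in[1,\infty),
\end{equation}
and $p,q$ will satisfy \eqref{critical} throughout. It is known that
\begin{equation}\label{two-sided}
u\text{ blows up at }T\quad\Rightarrow\quad\int_{t_0}^T\|\varpi(t)\|_{L^p}^q\dd t=\infty\quad\text{for all }t_0\in(0,T);
\end{equation}
see Berselli and Galdi \cite{BG}, and \cite{C,PY,St} for later developments. These results impose the same condition on both signs of the pressure.

Seregin and \v{S}ver\'ak \cite{SS} discovered that a lower bound alone can prevent blowup. They proved regularity when $\varpi\ge-g$, where $g\ge0$ is such that, for some $R_0>0$, the integrals
\[
\int_{B(x_0,R_0)}\frac{g(t,x)}{|x-x_0|}\dd x
\]
are bounded uniformly in $x_0$ and $t$, and are left-continuous in $t$. Thus the pressure must be unbounded below near a blowup time. Their hypothesis is uniform in time, so it does not follow from $\varpi_-\in L^q_tL^p_x$ with $q<\infty$. Ne\v{c}as and Neustupa \cite{NN} proved a local criterion involving a Serrin condition on $\varpi_-$, but they also assume a Serrin condition on $u$ outside a space-time paraboloid. Related local criteria, for a family of quantities which includes $\varpi_-$, are given in \cite{N}. To our knowledge, it has remained open for every pair \eqref{critical} whether $\varpi$ can be replaced by $\varpi_-$ in \eqref{two-sided} with no further hypothesis.

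We prove the following.

\begin{theorem}\label{main}
Let $u$ be a regular solution on $(0,T)$ which blows up at $T$, let $t_0\in(0,T)$, and let $p,q$ satisfy \eqref{critical}. Then
\begin{equation}\label{main-1}
\int_{t_0}^T\|\varpi_-(t)\|_{L^p}^q\dd t=\infty\qquad\text{for }p\in\left(\tfrac32,\tfrac{33}{10}\right),
\end{equation}
and
\begin{equation}\label{main-2}
\int_{t_0}^T\|\varpi_-(t)\|_{L^p}^q\log^\beta\big(\mathrm{e}+\|\varpi_-(t)\|_{L^p}\big)\dd t=\infty\qquad\text{for }p\in\left(\tfrac32,\infty\right],\ \beta>q.
\end{equation}
\end{theorem}

Statement \eqref{main-1} answers the question for $p<\frac{33}{10}$, a range which contains the classes $L^{5/2}_{t,x}$ and $L^2_tL^3_x$. For $p\ge\frac{33}{10}$ we have not been able to remove the logarithm. Even so, \eqref{main-2} shows for every $p\in(\frac32,\infty]$ that blowup is impossible if $\varpi_-\in L^r_tL^p_x$ with $\frac2r+\frac3p<2$. It also attaches a rate to the theorem of Seregin and \v{S}ver\'ak. Taking $p=\infty$ gives
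\[
\liminf_{t\nearrow T}\ (T-t)\,|\log(T-t)|^\gamma\inf_{x\in\R^3}\varpi(t,x)=-\infty\qquad\text{for every }\gamma>2,
\]
in which the power of $T-t$ is the one dictated by scaling. By weak-strong uniqueness, these statements become regularity criteria for Leray's weak solutions \cite{L} in the usual way.

Our use of dyadic blocks in the proof of \eqref{main-1} draws on the energy method of Davies and Koch \cite{DK}, which builds on \cite{M,RSS}. There one follows the evolution of the individual Littlewood-Paley blocks, absorbs the nonlinear term in the dissipation, and integrates the resulting differential inequality. To make use of the sign of the pressure, we derive a differential inequality for a scaled local energy on a shrinking ball, in place of a Besov norm. By an identity of the type used in \cite{SS}, shrinking the ball costs only a term in $\varpi_-$, and gives control of $\varpi_+$ and of the tangential velocity. It gives no direct control of the radial velocity, so the main difficulty is the cubic energy flux. We estimate this flux block by block, using a one-sided bound for the nonlinear term in $\dot H^{-3/2}$.

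Section \ref{weighted} contains the weighted estimates that we need at a fixed time. Section \ref{nonlinear} proves the bound for the nonlinear term, and section \ref{proof} proves Theorem \ref{main}. Constants, whether written as $C$ or implied by $\lesssim$, depend at most on $p$, $\beta$ and fixed kernels and cutoff functions. Primes on exponents denote H\"older conjugates, and $B_R=B(0,R)$.

\section{Weighted energies}\label{weighted}
Let $\dot S_j$ and $\dot\Delta_j=\dot S_{j+1}-\dot S_j$ be the Littlewood-Paley operators of \cite[Chapter 2]{BCD}. Each is convolution with $k_L=L^{-3}k(\cdot/L)$, where $L=2^{-j}$ and $k$ is a fixed Schwartz function. For $\dot S_j$ the Fourier transform of $k$ is compactly supported and equals $1$ near the origin, while for $\dot\Delta_j$ it is supported in an annulus. We write $\|f\|_{\dot B^s_{\infty,\infty}}=\sup_j2^{js}\|\dot\Delta_jf\|_{L^\infty}$, and $\mathbb P$ for the Leray projection.

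\begin{lemma}\label{refined}
(\cite{BCD}, Theorem 2.42). For $f\in H^1(\R^3)$ we have
\[
\|f\|_{L^4}^4\lesssim\|f\|_{\dot B^{-1}_{\infty,\infty}}^2\|\nabla f\|_{L^2}^2,\qquad\|f\|_{L^3}^3\lesssim\|f\|_{\dot B^{-2}_{\infty,\infty}}\|\nabla f\|_{L^2}^2.
\]
\end{lemma}

In this section and the next, $u\in\bigcap_{m\ge0}H^m(\R^3)$ is a divergence-free vector field and $\varpi$ is given by \eqref{pressure}. For $R>0$ we set $\hat x=x/|x|$ and
\[
w_i(x)=(1+|x|/R)^{-i},\qquad\Phi=R^{-1}w_3,\qquad\Psi=3R^{-1}w_4,
\]
and define
\[
F=\int|u|^2\Phi,\qquad D=\int|\nabla u|^2\Phi,\qquad G=\int\Big(\varpi_++\frac{|x|}R|\hat x\times u|^2\Big)\Psi,\qquad H=\int\varpi_-\Psi.
\]
We write $F(x_0,R)$ when the weight is centred at $x_0$, and put
\[
\A(u):=\sup_{x_0\in\R^3,\,R>0}F(x_0,R)\lesssim\|u\|_{L^3}^2.
\]
This quantity is scale-invariant, and $\int_{B(x_0,R)}|u|^2\le8R\,\A(u)$. The letter $A$ always denotes a number with $A\ge\max(\A(u),1)$. H\"older's inequality gives
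\begin{equation}\label{H-bound}
H\lesssim R^{2/q}\|\varpi_-\|_{L^p}.
\end{equation}

\begin{lemma}\label{convolution}
Let $k$ be a Schwartz function. If $|f|\le|u|$, then for all $L>0$
\begin{equation}\label{sup}
|k_L*f(x_0)|\lesssim L^{-1}F(x_0,L)^{1/2}.
\end{equation}
If $L\le R$, $m\in[1,\infty)$ and $i\in\{4,5\}$, then for any $f$
\begin{equation}\label{conv}
\|k_L*f\|_{L^m(w_i)}\lesssim\|f\|_{L^m(w_i)},\qquad\Big\|k_L*f-f\!\int\!k\,\Big\|_{L^2(w_i)}\lesssim L\|\nabla f\|_{L^2(w_i)}.
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{sup}, use $|k_L*f|^2\le\|k\|_{L^1}\,|k_L|*|u|^2$. Since $w_i(x+y)\le(1+|y|/L)^5w_i(x)$, translation by $y$ has norm at most $(1+|y|/L)^5$ on $L^m(w_i)$. Now \eqref{conv} follows from Minkowski's inequality and $f(x)-f(x-y)=\int_0^1y\cdot\nabla f(x-\lambda y)\dd\lambda$.
\end{proof}

\begin{lemma}\label{quartic}
We have $\displaystyle R^{-1}\int(|u|^4+\varpi^2)w_4\lesssim A(D+R^{-2}F)$.
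\end{lemma}
\begin{proof}
By scaling, take $R=1$. For $z\in\mathbb Z^3$, let $\zeta$ be a translate of a fixed cutoff, with $0\le\zeta\le1$, equal to $1$ on $B(z,1)$ and supported in $B(z,2)$. By \eqref{sup} we have $\|\zeta u\|_{\dot B^{-1}_{\infty,\infty}}^2\lesssim A$, so Lemma \ref{refined} gives
\[
\int_{B(z,1)}|u|^4\lesssim A\int_{B(z,2)}(|\nabla u|^2+|u|^2).
\]
Multiplying by $w_4(z)$ and summing proves the estimate for $|u|^4$.

For $k\ge0$, split $u\otimes u$ in \eqref{pressure} into its parts inside and outside $B_{2^{k+1}}$. The operator in \eqref{pressure} is bounded on $L^2$. On $B_{2^k}$, the outer part contributes at most $C\int_{|y|>2}|u|^2|y|^{-3}\dd y\lesssim F$ pointwise. Hence
\[
\int\varpi^2w_4\lesssim\sum_{k\ge0}2^{-4k}\int_{B_{2^k}}\varpi^2\lesssim\sum_{k\ge0}2^{-4k}\Big(\int_{B_{2^{k+1}}}|u|^4+2^{3k}F^2\Big)\lesssim\int|u|^4w_4+AF.\qedhere
\]
\end{proof}

The next lemma is a version, for our weight, of the radial identity on which \cite{SS} is based.

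\begin{lemma}\label{identity}
We have $\displaystyle R\,\partial_RF=\int|u|^2(2\Phi-\Psi)=G-H$.
\end{lemma}
\begin{proof}
Direct computation gives
\[
\nabla\Phi=-R^{-1}\Psi\hat x,\qquad\frac{|x|}R\Psi=3\Phi-\Psi,\qquad\nabla\cdot(x\Phi)=\Psi,\qquad R\,\partial_R\Phi=2\Phi-\Psi.
\]
The last formula is the first equality. The field $x\Phi\in H^1$ is curl-free, so it is orthogonal in $L^2$ to the divergence-free field $\nabla\cdot(u\otimes u)+\nabla\varpi$. Integrating by parts,
\[
\int\Big(|u|^2\Phi-\frac{|x|}R(\hat x\cdot u)^2\Psi+\varpi\Psi\Big)=0.
\]
Substituting $(\hat x\cdot u)^2=|u|^2-|\hat x\times u|^2$ gives the second equality.
\end{proof}

Although $G$ contains only the tangential velocity, incompressibility allows it to control the low frequencies of the whole velocity.

\begin{lemma}\label{coercive}
If $2^{-j}\le R$, then $F\lesssim(2^jR)^2G+R^{-1}\|u-\dot S_ju\|_{L^2(w_4)}^2$.
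\end{lemma}
\begin{proof}
Outside $B_{2R}$ we have $\Psi\le\Phi$. Lemma \ref{identity} therefore gives
\begin{equation}\label{coercive-1}
F\le G+\frac3R\int_{B_{2R}}|u|^2\le G+\frac CR\Big(\|\dot S_ju\|_{L^2(w_5)}^2+\|u-\dot S_ju\|_{L^2(w_4)}^2\Big).
\end{equation}
Since $\nabla\cdot u=0$, we have $\nabla\times(u(\lambda x)\times\lambda x)=\partial_\lambda(\lambda^2u(\lambda x))$. For $\varepsilon\in(0,1)$ this yields Poincar\'e's homotopy formula
\[
u=u_\varepsilon+\nabla\times a,\qquad u_\varepsilon(x)=\varepsilon^2u(\varepsilon x),\qquad a(x)=\int_\varepsilon^1u(\lambda x)\times\lambda x\dd\lambda.
\]
The weight $w_5$ is radially decreasing and satisfies $|x|w_5\le Rw_4$. Changing variables, we find
\[
\|u_\varepsilon\|_{L^2(w_5)}^2\le\varepsilon RF,\qquad\|a\|_{L^2(w_5)}^2\le\Big(\int_\varepsilon^1\lambda^{-3/2}\dd\lambda\Big)^2\|x\times u\|_{L^2(w_5)}^2\lesssim\varepsilon^{-1}R^3G.
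\]
By \eqref{conv}, it follows that $R^{-1}\|\dot S_ju\|_{L^2(w_5)}^2\lesssim\varepsilon F+\varepsilon^{-1}(2^jR)^2G$. Insert this in \eqref{coercive-1}, and fix $\varepsilon$ small enough to absorb the term in $F$.
\end{proof}

\section{Estimates for the nonlinear term}\label{nonlinear}
The following proposition limits how quickly a dyadic block of a solution can change. It is needed only for \eqref{main-1}.

\begin{proposition}\label{nonlinear-prop}
Let $L=2^{-j}\le R$ and $\sigma=\max(\frac2p-1,0)$. Then
\[
\|\dot\Delta_j\mathbb P\nabla\cdot(u\otimes u)\|_{L^2(w_4)}^2\lesssim L^{-3}\log\Big(\frac{2R}L\Big)\Big(A^2+A\Big(\frac RL\Big)^\sigma R^{2/q}\|\varpi_-\|_{L^p}\Big).
\]
\end{proposition}

\begin{remark}
Estimating the left-hand side directly from $\A(u)\le A$ gives $L^{-3}A^2(R/L)$. When the term in $\varpi_-$ is negligible, the proposition replaces the factor $R/L$ by its logarithm.
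\end{remark}

The proof rests on the next lemma. It is in the spirit of Serre's estimates for positive symmetric tensors \cite{Se} and of bilinear virial identities \cite{PV}, but it uses no result from those papers.

\begin{lemma}\label{positivity}
Let $S\in C_c^\infty(\R^3)$ take values in the positive semidefinite symmetric $3\times3$ matrices. Define
\[
Q=(-\Delta)^{-1}\nabla^2:S,\qquad V(x)=\int\frac{(x-y)\cdot S(y)(x-y)}{|x-y|^4}\dd y\ge0.
\]
Then $\displaystyle\|(-\Delta)^{-3/4}\mathbb P\nabla\cdot S\|_{L^2}^2\le-\frac1{\pi^2}\int QV$.
\end{lemma}
\begin{proof}
We sum over repeated indices. Let $\mathcal I$ and $\mathcal K_{ik}$ be the Fourier multipliers with symbols $|\xi|^{-1}$ and $\xi_i\xi_k|\xi|^{-3}$. The kernel of $\mathcal I$ is $(2\pi^2|x|^2)^{-1}$. Since $\xi_i\xi_k|\xi|^{-3}=\delta_{ik}|\xi|^{-1}-\partial_{\xi_i}(\xi_k|\xi|^{-1})$, the kernel of $\mathcal K_{ik}$ is $(\delta_{ik}-2\hat x_i\hat x_k)(2\pi^2|x|^2)^{-1}$. Consequently
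\begin{equation}\label{pos-1}
\mathcal K_{ik}S_{ik}=-\mathcal IQ,\qquad\mathcal I(\tr S+Q)=\pi^{-2}V.
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{pos-2}
\|(-\Delta)^{-3/4}\mathbb P\nabla\cdot S\|_{L^2}^2=\langle\mathcal K_{ik}S_{il},S_{kl}\rangle-\langle\mathcal IQ,Q\rangle.
\end{equation}
For $x\ne y$, write $S=S(x)$, $S'=S(y)$ and $z=(x-y)/|x-y|$. Let $S_\perp,S'_\perp$ be the compressions of $S,S'$ to the plane $z^\perp$. These are positive semidefinite, so
\[
0\le\tr S_\perp\tr S'_\perp-S_\perp:S'_\perp=\tr S\tr S'-(z\cdot Sz)\tr S'-(z\cdot S'z)\tr S-S:S'+2Sz\cdot S'z.
\]
Divide by $2\pi^2|x-y|^2$ and integrate in $x$ and $y$. By the symmetry between $x$ and $y$, the result is
\[
\langle\mathcal K_{ik}S_{il},S_{kl}\rangle\le\langle\mathcal K_{ik}S_{ik},\tr S\rangle.
\]
By \eqref{pos-1}, the right-hand side of \eqref{pos-2} is therefore at most $-\langle\mathcal IQ,\tr S+Q\rangle=-\pi^{-2}\int QV$.
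\end{proof}

\begin{proof}[Proof of Proposition \ref{nonlinear-prop}]
By scaling we may take $j=0$, so that $L=1\le R$. The balls $B(Rz,R)$ with $z\in\mathbb Z^3$ cover $\R^3$, the sum $\sum_z(1+|z|)^{-4}$ converges, and the claimed bound is translation-invariant. It therefore suffices to estimate the norm in $L^2(B_R)$.

Let $M=\mathrm e^\Delta(u\otimes u)$ and $\mu=\tr M$. Then $M$ is positive semidefinite, $|M|\le\mu\lesssim A$, and
\begin{equation}\label{mu}
\int_{B(x,r)}\mu\lesssim A\min(r,r^3)\qquad\text{for all }x\in\R^3,\ r>0.
\end{equation}
Choose $\zeta\in C_c^\infty(B_{4R})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{2R}$ and $|\nabla\zeta|\lesssim R^{-1}$. Let $Q,V$ be as in Lemma \ref{positivity} for $S=\zeta M$.

{\bf Localisation.} We have $\dot\Delta_0\mathbb P\nabla\cdot(u\otimes u)=k*M$, where $k$ is the kernel of $\dot\Delta_0\mathrm e^{-\Delta}\mathbb P\nabla\cdot$. The symbol of this operator is smooth and supported in an annulus, so $k$ is a Schwartz function. On $B_R$ we have
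\[
|k*((1-\zeta)M)|\lesssim A\int_{|y|\ge R}|k|\lesssim AR^{-2},
\]
while $\|k*S\|_{L^2}\lesssim\|(-\Delta)^{-3/4}\mathbb P\nabla\cdot S\|_{L^2}$. Lemma \ref{positivity} now gives
\begin{equation}\label{local}
\|\dot\Delta_0\mathbb P\nabla\cdot(u\otimes u)\|_{L^2(B_R)}^2\lesssim A^2-\int QV.
\end{equation}

{\bf The commutator.} Put $W(x)=\int_{B_{8R}}\mu(y)|x-y|^{-2}\dd y$, so that $0\le V\le W$. The difference $Q-\zeta\mathrm e^\Delta\varpi$ is the commutator $[(-\Delta)^{-1}\nabla^2:\,,\zeta]M$. Splitting its integral at $|y|=8R$ and using \eqref{mu}, we get
\[
|Q-\zeta\mathrm e^\Delta\varpi|(x)\lesssim\int\frac{|\zeta(x)-\zeta(y)|}{|x-y|^3}\mu(y)\dd y\lesssim R^{-1}W(x)+AR^{-2}\zeta(x).
\]
Since $V\ge0$ and $-\mathrm e^\Delta\varpi\le\mathrm e^\Delta\varpi_-$, it follows that
\begin{equation}\label{QV}
-\int QV\lesssim R^{-1}\|W\|_{L^2}^2+AR^{-1/2}\|W\|_{L^2}+\|\varpi_-\|_{L^p}\|W\|_{L^{p'}(B_{4R})}.
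\end{equation}

{\bf Bounds for $\boldsymbol W$.} Summing \eqref{mu} over dyadic shells gives $\|W\|_{L^\infty}\lesssim A$ and
\[
\|W\|_{L^2}^2=C\int_{B_{8R}}\int_{B_{8R}}\frac{\mu(x)\mu(y)}{|x-y|}\dd x\dd y\lesssim A^2R\log(2R).
\]
We use H\"older's inequality if $p\ge2$, and interpolate between these two bounds if $p<2$. In the second case $\frac1{p'}=\frac2q+\sigma$, so in both cases
\[
\|W\|_{L^{p'}(B_{4R})}\lesssim AR^{\frac2q+\sigma}\log(2R).
\]
Substituting in \eqref{QV} and \eqref{local} completes the proof.
\end{proof}

\section{Proof of blowup estimates}\label{proof}
We will integrate our differential inequalities with the following lemma.

\begin{lemma}\label{ode}
Let $t_0<t_1<t_*$, $\kappa>0$ and $E\ge0$. Put $\tau(t)=t_*-t$ and $\rho(t)=(\tau(t_1)/\tau(t))^\kappa$. If
\[
\tau\dot F+\kappa F\le\kappa E+\tau^{1/q}g+\tau h\qquad\text{on }[t_0,t_1],
\]
then
\[
F(t_1)\le\rho(t_0)F(t_0)+E+\kappa^{-1/q'}\|g\|_{L^q(t_0,t_1)}+\int_{t_0}^{t_1}\rho h\dd t.
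\]
\end{lemma}
\begin{proof}
We have $\dot\rho=\kappa\rho/\tau$ and $0<\rho\le1$. Hence $\int\rho\tau^{-1}\dd t\le\kappa^{-1}$ and $\|\rho\tau^{-1/q'}\|_{L^{q'}}\le\kappa^{-1/q'}$. Multiply the hypothesis by $\rho/\tau$, integrate, and apply H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $b(t)=\|\varpi_-(t)\|_{L^p}$, and suppose that \eqref{main-1} or \eqref{main-2} fails. In either case $b\in L^q(t_0,T)$, and we are free to increase $t_0$. We first show that a bound for $\A(u(t))$ on $[t_0,T)$ contradicts blowup. We then prove such a bound in each case.

{\bf The differential inequality.} Let $t_1\in(t_0,T)$, and let $A\ge1$ be an upper bound for $\A(u(t))$ on $[t_0,t_1]$. Such a bound exists because $u$ is regular. Fix a centre, which we translate to the origin, and a radius $r>0$. All of our estimates will be uniform in the centre.

Let $R(t)$ be nonincreasing and absolutely continuous, with $R(t_1)=r$. From now on $F,D,G,H$ are evaluated at $u(t)$ and $R(t)$. We integrate the identity
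\[
\partial_t|u|^2+2|\nabla u|^2=\nabla\cdot\big(\nabla|u|^2-(|u|^2+2\varpi)u\big)
\]
against $\Phi$ and use Lemma \ref{identity}. This gives
\[
\dot F+2D+\frac{|\dot R|}R(G-H)=\frac3{R^2}\int\hat x\cdot\big(\nabla|u|^2-(|u|^2+2\varpi)u\big)w_4.
\]
The term containing $\nabla|u|^2$ is at most $6R^{-1}(FD)^{1/2}$. Therefore
\begin{equation}\label{energy}
\dot F+\frac32D+\frac{|\dot R|}R(G-H)\le\frac{18F}{R^2}+Y+Z,
\end{equation}
where
\[
Y=\frac3{R^2}\int|u|^3w_4,\qquad Z=\frac6{R^2}\int|\varpi||u|w_4.
\]
By the Cauchy-Schwarz inequality and Lemma \ref{quartic}, we have $Y+Z\lesssim R^{-1}(AF)^{1/2}(D+R^{-2}F)^{1/2}$. Young's inequality then gives
\begin{equation}\label{crude}
\dot F+D+\frac{|\dot R|}RG\le\frac{CAF}{R^2}+\frac{|\dot R|}RH.
\end{equation}
We will twice use the radius
\begin{equation}\label{path}
R^2=2\Lambda\tau,\qquad\tau=t_*-t,\qquad t_*=t_1+\frac{r^2}{2\Lambda},
\end{equation}
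where $\Lambda\ge1$ is a parameter. For this choice $|\dot R|/R=1/(2\tau)$, and $H\lesssim\Lambda^{1/q}\tau^{1/q}b$ by \eqref{H-bound}. Moreover \eqref{crude} implies
\begin{equation}\label{crude-2}
\tau\dot F+\tau D+\tfrac12G\le CA^2\Lambda^{-1}+H.
\end{equation}

{\bf A bound for $\boldsymbol\A$ prevents blowup.} Suppose that $\A(u(t))\le A$ on $[t_0,T)$, and use \eqref{path}. Lemma \ref{coercive} with $2^jR\approx\Lambda^{1/4}$, together with \eqref{conv}, gives
\[
F\lesssim\Lambda^{1/2}G+\Lambda^{-1/2}R^2D\lesssim\Lambda^{1/2}\big(\tau D+\tfrac12G\big).
\]
We may thus apply Lemma \ref{ode} to \eqref{crude-2} with $\kappa=c\Lambda^{-1/2}$, for a small constant $c>0$. We obtain
\[
F(t_1)\le\Big(\frac{r^2}{2\Lambda(t_1-t_0)}\Big)^\kappa A+CA^2\Lambda^{-1/2}+C\Lambda\|b\|_{L^q(t_0,T)}.
\]
Let $\varepsilon>0$. Choose $\Lambda$ large, then $t_0$ close to $T$, and then $r_0$ small. This makes $F(t_1)\le\varepsilon^2$ for every centre, every $r\le r_0$ and every $t_1\in[\frac12(t_0+T),T)$.

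Fix $J$ so large that $\dot\Delta_j(1-\dot S_J)=0$ whenever $2^{-j}>r_0$, and let $v=u-\dot S_Ju$. On the above time interval, \eqref{sup} gives $\|\nabla v\|_{\dot B^{-2}_{\infty,\infty}}\lesssim\varepsilon$ and $\|\nabla\dot S_Ju\|_{L^\infty}\lesssim2^{2J}A^{1/2}$. By Lemma \ref{refined},
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\nabla u\|_{L^2}^2+\|\nabla^2u\|_{L^2}^2\le\|\nabla u\|_{L^3}^3\le C\varepsilon\|\nabla^2u\|_{L^2}^2+C2^{2J}A^{1/2}\|\nabla u\|_{L^2}^2.
\]
Taking $C\varepsilon\le1$, we see that $u$ stays bounded in $H^1$ as $t\nearrow T$. By the local theory \cite{L}, $u$ extends past $T$, which is a contradiction.

{\bf The logarithmic case.} Suppose that \eqref{main-2} fails. Fix $\alpha\in(1,\beta-q+1)$, and assume that $T-t_0\le\mathrm e^{-\alpha}$. With $s=t_1-t$ and $l=\log(1/s)$, choose
\[
R^2=r^2+Asl^\alpha.
\]
Since $0\le\partial_s(sl^\alpha)\le l^\alpha$, this radius is nonincreasing in $t$. Using \eqref{H-bound}, we have
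\[
\int_{t_0}^{t_1}\frac A{R^2}\dd t\le\frac1{\alpha-1},\qquad\frac{|\dot R|}RH\lesssim Al^\alpha R^{-2/q'}b\le A^{1/q}l^{\alpha/q}s^{-1/q'}b.
\]
The function $l^{(\alpha-\beta)/q}s^{-1/q'}$ belongs to $L^{q'}(0,\mathrm e^{-\alpha})$, because $\beta-\alpha>q-1$. Applying Gr\"onwall's and H\"older's inequalities to \eqref{crude}, and taking the supremum over centres and radii, we obtain
\[
\A(u(t_1))\le C\A(u(t_0))+CA^{1/q}\Big(\int_{t_0}^{t_1}b^ql^\beta\dd t\Big)^{1/q}.
\]
Where $b^q\ge s^{-1/2}$ we have $l\le2q\log b$. Hence
\[
\int_{t_0}^{t_1}b^ql^\beta\dd t\lesssim\int_{t_0}^Tb^q\log^\beta(\mathrm e+b)\dd t+\int_0^{T-t_0}s^{-1/2}l^\beta\dd s,
\]
and the right-hand side tends to zero as $t_0\nearrow T$. We can therefore fix $t_0$, independently of $t_1$ and $A$, so that $\A(u(t_1))\le C\A(u(t_0))+A/2$.

For $t_2<T$, apply this to all $t_1\le t_2$ with $A=\max(1,\sup_{[t_0,t_2]}\A(u))$. It gives $A\le\max(1,2C\A(u(t_0)))$, uniformly in $t_2$. This proves \eqref{main-2}.

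{\bf The case $\boldsymbol{p<33/10}$.} Suppose that \eqref{main-1} fails, and take $t_0$ with $\|b\|_{L^q(t_0,T)}\le1$. We claim that there is $A_*=A_*(p)$ such that
\begin{equation}\label{claim}
A\ge A_*\quad\Rightarrow\quad\A(u(t_1))\le\A(u(t_0))+A/2.
\end{equation}
As in the previous case, this bounds $\A(u(t))$ on $[t_0,T)$, now by $\max(A_*,2\A(u(t_0)))$. So it remains to prove \eqref{claim}.

The condition $p<\frac{33}{10}$ is equivalent to $q>\frac{11}6$. We may therefore fix $\eta\in(0,\frac1{100}]$ with $5\eta\le\frac37-\frac{11}{14q}$. For large $A$, we use \eqref{path} and set
\[
\Lambda=A^{\frac{19}{14}+4\eta},\qquad K=A^{\frac5{28}+\eta},\qquad\delta=A^{-\frac27-2\eta},\qquad\ell=\log A.
\]
These parameters satisfy
\begin{equation}\label{parameters}
\begin{gathered}
A^{1/2}K\Lambda^{-1/2}=A^{-\eta},\qquad A^{5/2}K^{-4}\Lambda^{-1}=\delta^2A^{1-4\eta}\ge1,\\
\delta^3K\Lambda^{1/2}=A^{-3\eta},\qquad\delta A^2K^{-4}=A^{1-6\eta},\qquad\Lambda^{1/q}\delta^{-2/q'}\le A^{1-\eta},
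\end{gathered}
\end{equation}
as well as $K^4\le A$, $K\le\delta\Lambda^{1/2}$ and $A^{4/3}\le\Lambda\le A^{3/2}$.

Call $t\in[t_0,t_1]$ {\em late} if $4\Lambda\tau(t)\le\tau(t_0)$, and {\em early} otherwise. For late $t$, the interval
\[
I_t=\{t':\tau(t)\le\tau(t')\le4\Lambda\tau(t)\}
\]
is contained in $[t_0,t]$, and we define
\[
\overline D(t)=D(t)+\frac1{\tau(t)}\int_{I_t}D(t')\dd t',\qquad X=K\Lambda^{1/2}\tau\overline D+\ell A^2K^{-4}.
\]
Note that $X\ge A$. In the next three steps we fix a late time $t$, write $R=R(t)$ and $\tau=\tau(t)$, and let $\|\cdot\|_m$ be the norm of $L^m(w_4)$ for this fixed radius. Let $j_0$ and $j_1$ be the least integers with $2^{-j_0}\le R$ and $2^{-j_1}\le K\tau^{1/2}$. Then $0\le j_1-j_0\lesssim\ell$.

{\bf Bounds for the dyadic blocks.} We show that
\begin{equation}\label{blocks}
\|\dot\Delta_ju(t)\|_2^2\lesssim2^{-j}X\quad\text{for }j_0\le j<j_1,\qquad\|(1-\dot S_{j_1})u(t)\|_2^2\lesssim2^{-2j_1}RD\lesssim2^{-j_1}X.
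\end{equation}
The second statement follows from \eqref{conv} and the definition of $j_1$.

For the first, put $L=2^{-j}$ and $\theta=L^2/K^2$, so that $\tau<\theta\le2\Lambda\tau$. If $t'\in[t-\theta,t]$, then $\tau(t')\le2\theta$. Hence $t'\in I_t$ and $R\le R(t')\le2\Lambda^{1/2}L/K$. Since the weights increase with the radius,
\begin{equation}\label{past}
\int_{t-\theta}^t\|\nabla u(t')\|_2^2\dd t'\le\int_{t-\theta}^tR(t')D(t')\dd t'\lesssim LK^{-1}\Lambda^{1/2}\tau\overline D.
\end{equation}
The block $f=\dot\Delta_ju$ satisfies $\partial_tf=\Delta f-\mathcal N$, where $\mathcal N=\dot\Delta_j\mathbb P\nabla\cdot(u\otimes u)$. We apply Proposition \ref{nonlinear-prop} at each time $t'$, with the fixed radius $R$. Using $R/L\lesssim\Lambda^{1/2}$, $R^2/\theta\le2\Lambda$ and $\int_{t-\theta}^tb\le\theta^{1-1/q}$, we get
\begin{equation}\label{past-2}
\int_{t-\theta}^t\|\mathcal N\|_2^2\dd t'\lesssim\theta L^{-3}\ell\big(A^2+A\Lambda^{\frac\sigma2+\frac1q}\big)\lesssim\theta L^{-3}\ell A^2.
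\end{equation}
For the last inequality, note that $\frac\sigma2+\frac1q$ equals $\frac1q<\frac6{11}$ if $p\ge2$, and equals $\frac12-\frac1{2p}<\frac14$ if $p<2$.

By \eqref{conv}, we have $\|f\|_2\lesssim L\|\nabla u\|_2$ and $\|\Delta f\|_2\lesssim L^{-1}\|\nabla u\|_2$. Averaging $f(t)=f(t')+\int_{t'}^t\partial_tf$ over $t'\in[t-\theta,t]$, we obtain
\[
\|f(t)\|_2^2\le\int_{t-\theta}^t\Big(\frac2\theta\|f\|_2^2+2\theta\|\partial_tf\|_2^2\Big)\dd t'\lesssim K^2\int_{t-\theta}^t\|\nabla u\|_2^2\dd t'+\theta\int_{t-\theta}^t\|\mathcal N\|_2^2\dd t'.
\]
Since $\theta^2L^{-3}=LK^{-4}$, estimates \eqref{past} and \eqref{past-2} bound the right-hand side by $CLX$. This proves \eqref{blocks}.

{\bf Bounds for the flux.} Decompose
\[
u=\dot S_{j_0}u+\sum_{j_0\le j<j_1}\dot\Delta_ju+(1-\dot S_{j_1})u.
\]
By Lemma \ref{convolution} and \eqref{blocks},
\[
\|\dot S_{j_0}u\|_3^3\lesssim A^{1/2}F\le A^{1/2}X,\qquad\|\dot\Delta_ju\|_3^3\lesssim2^jA^{1/2}\|\dot\Delta_ju\|_2^2\lesssim A^{1/2}X.
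\]
For the last piece we use $\|\cdot\|_3^3\le\|\cdot\|_2\|\cdot\|_4^2$, \eqref{conv} and Lemma \ref{quartic}:
\[
\|(1-\dot S_{j_1})u\|_3^3\lesssim K\tau^{1/2}A^{1/2}R\,(D+R^{-2}A)\lesssim A^{1/2}\big(K\Lambda^{1/2}\tau D+A\big)\lesssim A^{1/2}X.
\]
There are $O(\ell)$ pieces. By the triangle inequality and \eqref{parameters},
\begin{equation}\label{Y}
\tau Y\lesssim\ell^3\Lambda^{-1}A^{1/2}X=\ell^3A^{-\eta}\tau\overline D+\ell^4\delta^2A^{1-4\eta}.
\end{equation}
To estimate $Z$, use $|u|\le U+|u|^2/U$ with $U=\Lambda/(4R)$. Since $\int|\varpi|w_4\le\frac R3(G+H)$, Lemma \ref{quartic} gives
\begin{equation}\label{Z}
\tau Z\le\tfrac14(G+H)+CA\Lambda^{-1}\big(\tau D+A\Lambda^{-1}\big).
\end{equation}
We multiply \eqref{energy} by $\tau$ and insert \eqref{Y} and \eqref{Z}. As $A\Lambda^{-1}\le A^{-\eta}\le1\le\delta^2A^{1-4\eta}$, the result is
\begin{equation}\label{late}
\tau\dot F+\tau D+\tfrac14G\le H+C\ell^3A^{-\eta}\tau\overline D+C\ell^4\delta^2A^{1-4\eta}.
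\end{equation}

{\bf The damping term.} Let $j$ be the least integer with $2^{-j}\le\delta R$. Since $K\tau^{1/2}\le\delta R\le R$, we have $j_0\le j\le j_1$. Summing the square roots of \eqref{blocks} gives $\|u-\dot S_ju\|_2^2\lesssim\delta RX$. Lemma \ref{coercive} then gives $F\lesssim\delta^{-2}G+\delta X$. Set $\kappa=c\delta^2$, with $c>0$ a small constant. By \eqref{parameters},
\begin{equation}\label{damping}
\kappa F\le\tfrac14G+\delta^3X=\tfrac14G+A^{-3\eta}\tau\overline D+\ell\delta^2A^{1-6\eta}.
\end{equation}

{\bf Integration in time.} At late times we add \eqref{late} and \eqref{damping}. At early times we use \eqref{crude-2}, noting that $A^2\Lambda^{-1}+\kappa F\lesssim A^{2/3}$. Thus the hypothesis of Lemma \ref{ode} holds on $[t_0,t_1]$ with
\[
E=C\ell^4A^{1-4\eta},\qquad g=C\Lambda^{1/q}b,\qquad h=-D+C\ell^3A^{-\eta}\,\overline D\,\mathbf 1_{\rm late}+CA^{2/3}\tau^{-1}\mathbf 1_{\rm early}.
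\]
If $t'\in I_t$, then $\rho(t)\le(4\Lambda)^\kappa\rho(t')\lesssim\rho(t')$. For fixed $t'$, the set of $t$ with $t'\in I_t$ has $\mathrm dt/\tau$-measure at most $\log(4\Lambda)\lesssim\ell$. By Fubini's theorem,
\[
\int_{\rm late}\rho\overline D\dd t\lesssim\ell\int_{t_0}^{t_1}\rho D\dd t.
\]
Since $\ell^4A^{-\eta}\to0$, the first two terms of $h$ together make a nonpositive contribution to $\int\rho h$ when $A$ is large. The early times also have $\mathrm dt/\tau$-measure at most $\log(4\Lambda)$, so $\int\rho h\le C\ell A^{2/3}$.

Lemma \ref{ode} and the last inequality in \eqref{parameters} now give
\[
F(t_1)\le\A(u(t_0))+C\big(\ell^4A^{1-4\eta}+A^{1-\eta}+\ell A^{2/3}\big).
\]
The second term is at most $A/2$ once $A\ge A_*(p)$. Taking the supremum over centres and over $r$ proves \eqref{claim}, and hence \eqref{main-1}.
\end{proof}

\end{document}
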